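# On cutoff functions and the asymptotics of spectral densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Gracia-Bondía and Várilly deduced from the Cesàro behaviour of spectral densities that Green functions and the Chamseddine–Connes action have complete asymptotic expansions for Schwartz cutoff functions. We determine the exact class of cutoffs. For every positive elliptic operator $P$ of order one with scalar principal symbol on a closed manifold, the kernel of $f(P/\Lambda)$ has a complete expansion if and only if $f$ is smooth with bounded derivatives. Each finite order of the off-diagonal expansion is equivalent to a Sobolev condition on $f$. The Chamseddine–Connes expansion of $\operatorname{Tr}\phi(D^2/\Lambda^2)$ holds for all geometries if and only if $\phi$ is smooth and $\phi^{(k)}(\lambda)=O(\lambda^{-k/2})$ for all $k$.

## 1. Introduction

An expansion in spectral geometry involves an operator and a function of that operator. The function is usually chosen for convenience, but in the action principle of Chamseddine and Connes [3] it is part of the theory. There one uses, for a Dirac operator $D$ in dimension $n$, the development
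$$
\operatorname{Tr}\phi(D^2/\Lambda^2)\sim\sum_{k\ge0}\phi_k\,a_k(D^2)\,\Lambda^{n-2k}\qquad\text{as }\Lambda\to\infty. \tag{1.1}
$$
The $a_k$ are the heat coefficients. For $n=4$ the numbers $\phi_k$ are $\int_0^\infty\lambda\phi\,d\lambda$, $\int_0^\infty\phi\,d\lambda$, $\phi(0)$, $-\phi'(0),\dots$ Both sides make sense as soon as $\phi$ decays like a power $\lambda^{-n/2-\varepsilon}$ and has a Taylor expansion at the origin. We ask for which such functions (1.1) is true.

Estrada, Gracia-Bondía and Várilly [9] approached this question through the equivalence between the Cesàro and parametric behaviours of distributions, due to Estrada [7]. They obtained (1.1), and the corresponding expansions of Green functions, for $\phi$ in the Schwartz space $\mathcal S$. Estrada and Fulling [8] treated Green functions for the symbol class $\mathcal K=\bigcup_\gamma\mathcal K_\gamma$, where $\phi\in\mathcal K_\gamma$ means $\phi^{(k)}(\lambda)=O(|\lambda|^{\gamma-k})$ for all $k$. Later accounts use Laplace transforms [5, Thm. 3.20] or Schwartz functions and symbols [10]. The equivalence theorem itself has been extended to ultradistributions [15]. In all this work the conditions on $\phi$ are only sufficient.

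The results we know in the other direction fix either the operator or the function. For the circle, the problem is close to the converse theorems for the trapezoidal rule [16]. For the Laplacian on a general manifold and the sharp cutoff, Lapointe, Polterovich and Safarov [14] found the exact average growth off the diagonal. Upper bounds for Riesz means go back to Hörmander [11].

Here we give necessary and sufficient conditions in which both the operator and the function are general. Let $P$ be positive and elliptic of order one, with scalar principal symbol, for instance $P=|D|$. The kernel of $f(P/\Lambda)$ has a complete expansion at all pairs of points precisely when $f$ is smooth with bounded derivatives (Theorem 4.3). Off the diagonal, its moment expansion holds with mean-square error $\Lambda^{n/2-r}$ precisely when
$$
\int_0^\infty|f^{(r)}(u)|^2\,u^{n-1}\,du<\infty
$$
(Theorem 4.1). Finally, (1.1) holds for all geometries precisely when
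$$
\phi\in C^\infty[0,\infty)\quad\text{and}\quad\phi^{(k)}(\lambda)=O(\lambda^{-k/2})\ \text{ as }\lambda\to\infty,\ \text{ for all }k \tag{1.2}
$$
(Theorem 6.1). This admits functions outside $\mathcal S$ and $\mathcal K$. Sufficiency follows from the familiar wave equation method [4, 12]; the main contribution is necessity.

Section 2 contains the distribution theory, including a criterion for the converse of the parametric expansion to hold. In Section 3 we find the exact growth of the kernel of $P^{-s}$ on vertical lines. Section 4 draws the consequences for Green functions. Section 5 deals with counting functions, first on tori and spheres and then for generic metrics on any closed manifold. In Section 6 we return to (1.1) and say what is left undecided.

## 2. Admissible test functions

Throughout, $n\ge1$ is a fixed integer, $s=\sigma+it$, and $\hat\psi(\tau)=\int e^{-i\tau\lambda}\psi(\lambda)\,d\lambda$. A meromorphic function is *bounded in strips* if it is bounded for $|t|\ge1$ on each closed vertical strip of finite width in its domain.

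**Definition 2.1.** A *cutoff* is a function $f:[0,\infty)\to\mathbb C$, left continuous on $(0,\infty)$, such that $|f(u)|\le C(1+u)^{-a}$ for some $a>n$, and
$$
f(u)=\sum_{k<N}f_ku^k+O(u^N)\qquad(0\le u\le1)
$$
for every $N$. We write $\mathcal B$ for the class of cutoffs that are smooth on $[0,\infty)$ with every derivative bounded.

Left continuity only serves to exclude changes on null sets. The characteristic function of $[0,1]$ is a cutoff.

The Mellin transform $\tilde f(s)=\int_0^\infty u^{s-1}f(u)\,du$ converges for $0<\sigma<a$. Subtracting Taylor polynomials on $[0,1]$ continues it to $\sigma<a$. The continuation is bounded in strips, and its only poles are simple ones at $s=-k$, with residue $f_k$. For $-N<\sigma<1-N$ it is the Mellin transform of $f-\sum_{k<N}f_ku^k$.

**Definition 2.2.** A *density* is a complex measure $\nu$ on some half-line $[\lambda_0,\infty)$, $\lambda_0>0$, with $|\nu|([0,\lambda])=O(\lambda^n)$. Put
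$$
S_f(\Lambda):=\int f(\lambda/\Lambda)\,d\nu(\lambda),\qquad \zeta(s):=\int\lambda^{-s}\,d\nu(\lambda)\quad(\sigma>n).
$$
A cutoff $f$ is *admissible* for $\nu$ if, for some constants $\alpha_j,\beta_j$,
$$
S_f(\Lambda)\sim\sum_{j\ge0}(\alpha_j+\beta_j\log\Lambda)\,\Lambda^{n-j}\qquad\text{as }\Lambda\to\infty. \tag{2.1}
$$

The coefficients are not prescribed in advance. The first lemma identifies them.

**Lemma 2.1.** *If $f$ is admissible for $\nu$, then $\tilde f\zeta$ continues meromorphically to $\sigma<a$ and is bounded in strips. The $j$-th term of (2.1) is the residue of $\tilde f(s)\zeta(s)\Lambda^s$ at $s=n-j$.*

*Proof.* By Fubini's theorem,
$$
\tilde f(s)\zeta(s)=\int_0^\infty S_f(\Lambda)\Lambda^{-s-1}\,d\Lambda\qquad(n<\sigma<a).
$$
On $(0,1]$ we have $S_f=O(\Lambda^a)$. On $[1,\infty)$ subtract the first $J$ terms of (2.1). They contribute $\alpha_j(s-n+j)^{-1}+\beta_j(s-n+j)^{-2}$, and the remaining integral converges absolutely for $\sigma>n-J$. ∎

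**Lemma 2.2.** *Let $f$ be a cutoff.*

(a) *If $f\in C^\infty[0,\infty)$ and $f^{(m)}(u)=O(u^2)$ at infinity for all large $m$, then $f^{(k)}(u)=O(u^{-a'})$ for all $k$ and all $a'<a$.*

(b) *If $\tilde f(s)=O(|t|^\sigma)$ on the line $\sigma=\frac12-N$ for every large integer $N$, then $f\in\mathcal B$.*

(c) *If $f$ is rapidly decreasing, and $\tilde f$ is rapidly decreasing on every vertical line, then $f\in\mathcal S$.*

*Proof.* (a) Apply the Landau–Kolmogorov inequality
$$
\|f^{(k)}\|_\infty\le C\bigl(\|f\|_\infty+\|f\|_\infty^{1-k/m}\|f^{(m)}\|_\infty^{k/m}\bigr)
$$
on $[u,u+1]$, with $m$ large.

(b) Mellin inversion gives
$$
f(u)=\sum_{k<N}f_ku^k+\frac1{2\pi i}\int_{\sigma=\frac12-N}\tilde f(s)\,u^{-s}\,ds \tag{2.2}
$$
almost everywhere, hence everywhere by left continuity. The integral can be differentiated $m=N-2$ times, and the result is $O(u^{3/2})$. Thus $f\in C^m[0,\infty)$ and $f^{(m)}=O(u^2)$ at infinity. Now use (a).

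(c) Smoothness on $[0,\infty)$ follows from (b). Inversion on the line $\sigma=N$ gives $f^{(m)}(u)=O(u^{-N-m})$. ∎

Recall from [7, 9] that $g=O(\lambda^\beta)\ (C)$ means that a primitive of $g$ of some order $N$ is a polynomial of degree less than $N$ plus $O(\lambda^{N+\beta})$.

From now on $\rho$ denotes a real, even Schwartz function with $\hat\rho$ compactly supported and equal to $1$ near $0$. All moments of $\delta-\rho$ vanish. Taylor's formula therefore gives, for $\Lambda\ge1$, $b\ge0$ and $m\geq 1$,
$$
|g^{(m)}(\lambda)|\le A\Bigl(1+\frac{|\lambda|}\Lambda\Bigr)^{-b}\ \text{on }\mathbb R
\quad\Longrightarrow\quad
|(g-\rho*g)(\lambda)|\le C_{m,b}\,A\Bigl(1+\frac{|\lambda|}\Lambda\Bigr)^{-b}. \tag{2.3}
$$

**Definition 2.3.** A density $\nu$ has a *Cesàro development* if there are constants $c_j$ with
$$
\nu-\sum_{j<J}c_j\lambda^{n-1-j}=O(\lambda^{n-J-1/2})\quad(C)\qquad\text{for all }J.
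$$
It has a *smoothed development* if, for some $\rho$, the function $w:=\rho*\nu$ satisfies $w(\lambda)\sim\sum c_j\lambda^{n-1-j}$ in the ordinary sense as $\lambda\to+\infty$.

**Theorem 2.3.** *If $\nu$ has a smoothed development, then it has a Cesàro development, and every $f\in\mathcal B$ is admissible. The expansion (2.1) is uniform over families of densities that satisfy the hypotheses uniformly.*

*Proof.* The primitive $k_m$ of order $m\geq1$ of $\delta-\rho$ that vanishes at $-\infty$ is bounded and rapidly decreasing. Since $\nu-w=(k_m*\nu)^{(m)}$ and $k_m*\nu=O(\lambda^n)$ for every $m$, the first assertion follows.

Extend $f\in\mathcal B$ smoothly to $\mathbb R$, with $f=0$ on $(-\infty,-1]$. By Lemma 2.2(a), we may apply (2.3) to $f(\cdot/\Lambda)$ with $A=C\Lambda^{-m}$ and some $b>n$. Hence, for every $m$,
$$
S_f(\Lambda)=\int_{\mathbb R} f(\lambda/\Lambda)\,w(\lambda)\,d\lambda+O(\Lambda^{n-m}).
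$$
Since $w$ decreases rapidly at $-\infty$, we can write
$$
w=\sum_{j\le n+N}c_j\lambda^{n-1-j}\,1_{\lambda\ge1}+w_N,\qquad w_N=O\bigl((1+|\lambda|)^{-N-2}\bigr).
$$
The term $w_N$ contributes $\sum_{k<N}f_k\Lambda^{-k}\int\lambda^kw_N\,d\lambda+O(\Lambda^{-N})$. The $j$-th power contributes $c_j\Lambda^{n-j}\int_{1/\Lambda}^\infty f(u)u^{n-1-j}\,du$. This has an expansion of the form (2.1), by the Taylor expansion of $f$ at $0$. ∎

A converse cannot follow from Cesàro behaviour alone: for $\nu=\lambda^{n-1}d\lambda$ on $[1,\infty)$, every cutoff is admissible. What decides the matter is the size of $\zeta$.

If $\nu$ has a Cesàro development, let $g_N$ be the primitive of order $N$, vanishing near $0$, of $\nu-\sum_{j<J}c_j\lambda^{n-1-j}1_{\lambda\ge1}$. Then
$$
\zeta(s)=\sum_{j<J}\frac{c_j}{s-n+j}+s(s+1)\cdots(s+N-1)\int_0^\infty\lambda^{-s-N}g_N(\lambda)\,d\lambda .
$$
For $N$ large this continues $\zeta$ to $\sigma>n-J+\frac12$, because the prefactor cancels the poles due to the polynomial part of $g_N$. So $\zeta$ is meromorphic on $\mathbb C$, with at most simple poles at the points $n-j$, and it grows polynomially in strips.

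We shall use the following compactness theorem [13, Thm. 4.1.9]. A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\theta$. Along such a subsequence, the upper limit of the suprema over a compact set is at most the supremum of $\theta$ there. A diagonal argument extends this to functions defined on an exhausting sequence of subdomains.

**Theorem 2.4.** *Let $\nu$ have a Cesàro development. The following are equivalent:*

(a) *Every rapidly decreasing admissible cutoff belongs to $\mathcal S$.*

(b) *There are $R,\varepsilon>0$ such that $\max_{|z|\le R}|\zeta(z+it)|\ge|t|^\varepsilon$ for all large $|t|$.*

*Proof.* Assume (b), and let $f\notin\mathcal S$ be rapidly decreasing and admissible. By Lemma 2.2(c), there are $\sigma_0$, $A$ and a sequence $|t_j|\to\infty$ with $|\tilde f(\sigma_0+it_j)|\ge|t_j|^{-A}$. Put $\ell_j=\log|t_j|$ and
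$$
\theta_j(z)=\ell_j^{-1}\log|\zeta(z+it_j)|,\qquad \omega_j(z)=\ell_j^{-1}\log|\tilde f(z+it_j)|.
$$
On each disc these functions are eventually subharmonic and uniformly bounded above. Neither sequence, nor any subsequence, tends to $-\infty$ locally uniformly. We may thus assume that they converge in $L^1_{\rm loc}(\mathbb C)$ to subharmonic functions $\theta$ and $\omega$.

Both $\tilde f$ and $\tilde f\zeta$ are bounded in strips, so $\omega\le0$ and $\theta+\omega\le0$. A subharmonic function bounded above on $\mathbb C$ is constant. Hence $\omega$ is constant, and then so is $\theta$. As $\zeta$ is bounded in strips for $\sigma>n$, we get $\theta\le0$. This contradicts $\max_{|z|\le R}\theta_j\ge\varepsilon$.

Now suppose that (b) fails. Let $\Sigma_j$ be the union of the lines $\sigma\in\frac12+\mathbb Z$, $|\sigma|\le j$. Choose $m_j\ge1$ with $|\zeta(s)|\le C_j(1+|t|)^{m_j}$ on $\Sigma_j$. There are arbitrarily large $|t_j|$ such that $|\zeta|\le|t_j|$ on the disc $|s-it_j|\le j+j\sqrt{2m_j}$; we require $\ell_j=\log|t_j|\ge j^2$. Let $g_j$ be the multiple of $u^{-it_j}\exp(-j^2\log^2u/4\ell_j)$ whose Mellin transform is
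$$
\tilde g_j(s)=|t_j|^{-3}\exp\bigl(\ell_j(s-it_j)^2/j^2\bigr).
$$
With $y=t-t_j$, we have $|\tilde g_j|\le|t_j|^{-2}e^{-\ell_jy^2/j^2}$ for $|\sigma|\le j$. On $\Sigma_j$ it follows that
$$
(1+|\zeta|)\,|\tilde g_j|\le
\begin{cases}2|t_j|^{-1}e^{-y^2},&|y|\le j\sqrt{2m_j},\\[2pt]
C_j'\,|t_j|^{-2}(2+|y|)^{m_j}e^{-y^2/2},&|y|\ge j\sqrt{2m_j}.\end{cases}
$$
Take $|t_j|$ so large that the integral of the left side over each line of $\Sigma_j$ is at most $2^{-j}$.

Mellin inversion gives $|g_j(u)|\le2^{-j}u^{-\sigma}$ for those lines. So $f:=\sum g_j$ is a continuous, rapidly decreasing cutoff that vanishes to infinite order at $0$. In the formula $S_{g_j}(\Lambda)=\frac1{2\pi i}\int\tilde g_j\zeta\Lambda^s\,ds$, move the contour from $\sigma=n+\frac12$ to $\sigma=\frac12-N$. For $j>n+N$ this yields
$$
\Bigl|S_{g_j}(\Lambda)-\sum_{k<n+N}c_k\,\tilde g_j(n-k)\,\Lambda^{n-k}\Bigr|\le2^{-j}\Lambda^{1/2-N},\qquad|\tilde g_j(n-k)|\le e^{-2j^2}.
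$$
The finitely many remaining $j$ obey the same estimates with other constants. Summing, we find that $f$ is admissible.

All the $\tilde g_j$ are positive on the imaginary axis, so $\tilde f(it_j)\ge|t_j|^{-3}$. Therefore $f\notin\mathcal S$. ∎

## 3. Spectral densities and complex powers

Let $M$ be a closed connected manifold of dimension $n$. Let $H$ be a positive, selfadjoint, classical elliptic pseudodifferential operator of positive integer order $d$ on a Hermitian bundle over $M$, with scalar principal symbol. Put $P=H^{1/d}$, with eigenvalues $\lambda_k$ and orthonormal eigensections $e_k$. Its spectral density and Green functions are
$$
d_P(x,y;\lambda)=\sum_ke_k(x)e_k(y)^*\,\delta(\lambda-\lambda_k),\qquad
G_f(\Lambda;x,y)=\bigl\langle d_P(x,y;\lambda),f(\lambda/\Lambda)\bigr\rangle .
$$
The kernel of $g(H/\Lambda^d)$, studied in [9], corresponds to $f(u)=g(u^d)$.

We assume that $H$ is invertible. This does not affect admissibility: adding the projector $\Pi_0$ on $\ker H$ changes $G_f$ by $(f(1/\Lambda)-f(0))\Pi_0(x,y)$, which has a complete expansion.

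The following facts are classical. Matrix-valued statements are understood entry by entry.

1. The operator $P$ is classical of order one, with a scalar principal symbol $p>0$. Off the diagonal, the kernel $P^{-s}(x,y)$ is smooth in $(x,y)$ and entire in $s$ [18].
2. Uniformly in $x$, $\sum_{\lambda_k\le\lambda}|e_k(x)|^2=O(\lambda^n)$. The densities $d_P(x,x;\cdot)$ and $\sum_k\delta(\cdot-\lambda_k)$ have smoothed developments whenever $\operatorname{supp}\hat\rho$ is small enough [12], [4, Prop. 2.1].
3. On a compact set disjoint from the diagonal, $\rho*d_P(x,y;\cdot)$ is uniformly rapidly decreasing if $\operatorname{supp}\hat\rho$ is small enough [12].

Facts 2 and 3 come from the short-time parametrix of $e^{-i\tau P}$, which is constructed in the same way on bundles when the principal symbol is scalar.

Let $\Phi_T$ be the Hamiltonian flow of $p$, and $\pi:T^*M\to M$ the projection. Consider the pairs $x\ne y$ such that $x\in\pi\Phi_T(T_y^*M\setminus0)$ both for some $T>0$ and for some $T<0$. We denote the interior of this set by $\Omega$.

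**Lemma 3.1.** *The set $\Omega$ contains all pairs of distinct, sufficiently close points. If $p$ is a Riemannian norm, it contains all pairs of distinct points.*

*Proof.* The second assertion is the Hopf–Rinow theorem. For the first, work in a chart with $|\eta|=1$. Then
$$
\pi\Phi_T(y,\eta)=y+T\,\partial_\eta p+O(T^2),\qquad \eta\cdot\partial_\eta p=p\ge c>0.
$$
Fix a small $\varepsilon$ and let $0<|x-y|<c\varepsilon/4$. We get $\eta\cdot(\pi\Phi_\varepsilon(y,\eta)-x)>0$. So the direction of $\pi\Phi_T(y,\eta)-x$, as a map of the sphere, is homotopic to the identity for $T=\varepsilon$. It is constant for $T=0$. Hence this vector vanishes for some $\eta$ and some $T\in(0,\varepsilon)$. The same argument applies to $-\varepsilon$, with the antipodal map. ∎

Write $\|\cdot\|_O$ for the $L^2$ norm of a kernel over an open set $O\subset M\times M$.

**Theorem 3.2.** *Let $O$ be a nonempty open set with $\overline O\subset\Omega$, and fix $\sigma<n/2$. Then*
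$$
\|P^{-\sigma-it}\|_O\asymp|t|^{n/2-\sigma}\qquad\text{as }|t|\to\infty. \tag{3.1}
$$

For the Laplacian, the upper bound is in [14]. Our converse results rest on the lower bound.

*Proof.* *Upper bound.* Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. By Fact 2, the Hilbert–Schmidt norm of $\chi(P/|t|)P^{-s}$ is $O(|t|^{n/2-\sigma})$. What remains is $g(P)$, where $g(\lambda)=(1-\chi(\lambda/|t|))\lambda_+^{-s}$ satisfies
$$
|g^{(m)}(\lambda)|\le C_m|t|^{-\sigma}(1+|\lambda|/|t|)^{-\sigma-m}.
$$
By (2.3) with $m$ large, $(g-\rho*g)(P)$ also has Hilbert–Schmidt norm $O(|t|^{n/2-\sigma})$. The kernel of $(\rho*g)(P)$ on $O$ is $\int g\cdot(\rho*d_P)\,d\lambda$. It is $O(|t|^{-\infty})$ by Fact 3, since $g$ is supported in $\lambda\ge|t|$.

*Lower bound.* We use the semiclassical calculus and Egorov's theorem [19, 20]. Let $t>0$ and $h=1/t$. Choose $(x_0,y_0)\in U\times V\subset O$, with $U,V$ open. Choose $T>0$ and $\eta_0$ with $\pi\Phi_T(y_0,\eta_0)=x_0$. By homogeneity we can arrange $p(y_0,\eta_0)=1/T$.

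Take real functions $F,\psi\in C_c^\infty(0,\infty)$ that agree near $1/T$ with $\log\lambda$ and $\lambda^{-\sigma}$ respectively. Then $F(hP)$ is a selfadjoint semiclassical pseudodifferential operator with principal symbol $F(p)$. Since $F'(1/T)=T$, the time-one flow of $F(p)$ sends $(y_0,\eta_0)$ to $\Phi_T(y_0,\eta_0)\in T^*U$.

Let $B_h$ be a semiclassical pseudodifferential operator with kernel supported in $V\times V$. We take its microsupport in a small neighbourhood of $(y_0,\eta_0)$, and its principal symbol scalar and nonzero at that point. If the neighbourhood is small enough, then in Hilbert–Schmidt norm
$$
(hP)^{-s}B_h=e^{-iF(hP)/h}\psi(hP)B_h+O(h^\infty),
$$
and by Egorov's theorem
$$
1_{M\setminus U}\,e^{-iF(hP)/h}\psi(hP)B_h=O(h^\infty).
$$
The exponential is unitary. Moreover $\|\psi(hP)B_h\|_{HS}\asymp h^{-n/2}$, because this operator has a nonzero compactly supported principal symbol. Since $B_h=1_VB_h$ is uniformly bounded on $L^2$,
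$$
c\,h^{-n/2}\le\|1_U(hP)^{-s}1_VB_h\|_{HS}\le C\,h^{-\sigma}\|P^{-s}\|_O .
$$
For $t<0$, take $h=1/|t|$ and a trajectory that reaches $x_0$ at a negative time. ∎

## 4. The asymptotic development of Green functions

Off the diagonal, the moments of $d_P$ are the kernels $P^k(x,y)$. The moment asymptotic expansion of [9] thus reads $G_f\sim\sum f_k\Lambda^{-k}P^k(x,y)$. For $r>0$ we introduce the remainder
$$
R_r(\Lambda;x,y):=G_f(\Lambda;x,y)-\sum_{0\le k\le r-n/2}f_k\,\Lambda^{-k}P^k(x,y).
$$

**Theorem 4.1.** *Let $f$ be a cutoff, let $r>0$, and let $O$ be as in Theorem 3.2. The following are equivalent:*

(a) $\displaystyle\int_1^\infty\Lambda^{2r-n}\,\|R_r(\Lambda)\|_O^2\,\frac{d\Lambda}\Lambda<\infty$.

(b) $\displaystyle\int_{|t|\ge1}|t|^{2r}\,\bigl|\tilde f(\tfrac n2-r+it)\bigr|^2\,dt<\infty$.

*When $r$ is an integer, they are also equivalent to:*

(c) *The distributional derivative $f^{(r)}$ on $(0,\infty)$ belongs to $L^2(u^{n-1}du)$.*

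*In particular, (a) depends neither on $O$ nor on the operator.*

*Proof.* All three conditions hold if $f\in C_c^\infty[0,\infty)$. For (a), use Fact 3, Theorem 2.3 and Lemma 2.1; for (b), integrate by parts. By Borel's lemma we may subtract such a function from $f$ and so assume that all $f_k$ vanish. Then $R_r=G_f$, and $\tilde f$ converges absolutely for all $\sigma<a$.

Put $\sigma=n/2-r$. Since $G_f=O(\Lambda^a)$ uniformly for $\Lambda\le1$, the integral in (a) may be taken over $(0,\infty)$.

Let $\Psi$ be a smooth kernel compactly supported in $O$. The numbers $\langle e_ke_k^*,\Psi\rangle$ decrease rapidly. Hence $\Lambda^{-\sigma}\langle G_f(\Lambda),\Psi\rangle$ is integrable in the variable $\log\Lambda$, with Fourier transform $\tilde f(s)\langle P^{-s},\Psi\rangle$. Apply Plancherel's theorem and sum over an orthonormal basis of such $\Psi$. This gives an identity in $[0,\infty]$:
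$$
\int_0^\infty\Lambda^{-2\sigma}\|G_f(\Lambda)\|_O^2\,\frac{d\Lambda}\Lambda
=\frac1{2\pi}\int_{\mathbb R}|\tilde f(\sigma+it)|^2\,\|P^{-\sigma-it}\|_O^2\,dt. \tag{4.1}
$$
The integrand on the right is continuous, so (3.1) shows that (a) and (b) are equivalent.

Condition (b) says that $u^\sigma f(u)$, as a function of $\log u$, lies in the Sobolev space $H^r(\mathbb R)$. This function is always in $L^2$. For integer $r$, the distribution $u^{\sigma+r}f^{(r)}$ is its image under a differential operator of order exactly $r$ in $\log u$, with constant coefficients. So (b) is equivalent to $u^{n/2}f^{(r)}\in L^2(du/u)$, which is (c). ∎

For the sharp cutoff, this use of Plancherel's theorem goes back to Randol; see [14].

**Corollary 4.2.** *For the Riesz means $f(u)=(1-u)_+^\alpha$, $\alpha\ge0$, condition (a) holds if and only if $r<\alpha+\frac12$.*

*Proof.* Here $\tilde f(s)=\Gamma(s)\Gamma(\alpha+1)/\Gamma(s+\alpha+1)$, whose modulus is comparable to $|t|^{-\alpha-1}$. ∎

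The equivalence theorem of [9] leaves the order of Cesàro summation unspecified. Corollary 4.2 determines it, in mean square, for off-diagonal spectral densities. The case $\alpha=0$ for the Laplacian is contained in [14].

We come to pointwise expansions of infinite order.

**Theorem 4.3.** *For any operator $P$ as in Section 3 and any cutoff $f$, the following are equivalent:*

(a) $f\in\mathcal B$.

(b) *$G_f(\Lambda;x,y)$ has an expansion (2.1) at every $(x,y)\in M\times M$.*

(c) *It has such an expansion at each point of a nonmeagre subset of $\Omega$.*

*When they hold, $\operatorname{Tr}f(P/\Lambda)$ has an expansion (2.1) as well.*

*Proof.* Theorem 2.3 and Facts 2 and 3 show that (a) implies (b) and the assertion on the trace. By Lemma 3.1, (b) implies (c).

Assume (c), and fix $\sigma=\frac12-N$ with $N\geq1$. The sets
$$
E_m=\bigl\{(x,y)\in\Omega:\ |\tilde f(\sigma+it)|\,|P^{-\sigma-it}(x,y)|\le m\ \text{ for all }|t|\ge1\bigr\}
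$$
are closed in $\Omega$, by Fact 1. By Lemma 2.1 their union is nonmeagre. So one of them contains a nonempty open set $O$ with $\overline O\subset\Omega$. Theorem 3.2 then gives $\tilde f(\sigma+it)=O(|t|^{\sigma-n/2})$. This holds for every $N$, and Lemma 2.2(b) yields $f\in\mathcal B$. ∎

## 5. Admissible cutoffs for counting functions

In this section $\nu=\sum_k\delta(\lambda-\lambda_k)$, so that $S_f(\Lambda)=\operatorname{Tr}f(P/\Lambda)$. The trace carries less information than the kernel, and the converse needs a separate argument. We begin with two explicit cases.

**Theorem 5.1.** *Let $P=\sqrt{-\Delta}$ on a flat torus, or $P=|D|$ on a round sphere. A cutoff is admissible for the trace if and only if it belongs to $\mathcal B$.*

*Proof.* Sufficiency is part of Theorem 4.3. For necessity, by Lemmas 2.1 and 2.2(b), it is enough to show that $|\zeta(s)|\ge c_\sigma|t|^{-\sigma}$ for each sufficiently negative $\sigma$ and all large $|t|$.

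For the torus $\mathbb R^n/\mathcal L$, omit the zero mode. Epstein's functional equation reads
$$
\zeta(s)=\frac{\operatorname{vol}M}{2^s\pi^{n/2}}\,\frac{\Gamma((n-s)/2)}{\Gamma(s/2)}\sum_{\gamma\in\mathcal L\setminus0}|\gamma|^{s-n}.
$$
When $\sigma$ is sufficiently negative, the shortest vectors dominate the series, so its modulus is bounded below on the line. Stirling's formula gives $|\zeta(s)|\asymp|t|^{n/2-\sigma}$.

On the unit sphere, $|D|$ has the eigenvalues $k+n/2$, $k\ge0$, with multiplicities given by a polynomial of degree $n-1$ [2]. Thus $\zeta(s)=\sum_{j<n}b_j\,\zeta(s-j,n/2)$ in terms of Hurwitz zeta functions, with $b_{n-1}\ne0$. For $\sigma\le-1$, the series $\sum_{m\geq1}(\pm1)^mm^{s-1}$ in Hurwitz's formula have modulus at least $2-\pi^2/6$. Hence $|\zeta(s,n/2)|\asymp|t|^{1/2-\sigma}$. The term $j=n-1$ dominates, and $|\zeta(s)|\asymp|t|^{n-1/2-\sigma}$. ∎

A general manifold has no functional equation, but one singularity of the wave trace $W(\tau)=\sum_ke^{-i\tau\lambda_k}$ can partly take its place.

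**Definition 5.1.** A time $T>0$ is *audible* if, for some $\beta\in C_c^\infty(0,\infty)$ equal to $1$ near $T$,
$$
\beta(\tau)W(\tau)=\int_{\mathbb R}e^{-i(\tau-T)\lambda}q(\lambda)\,d\lambda,
$$
where $q\in\mathcal K_\mu$ for some real $\mu$, and $|q(\lambda)|\ge c\lambda^\mu$ for large positive $\lambda$.

**Theorem 5.2.** *Suppose that $P$ has an audible time. Let $f$ be a cutoff that agrees with an element of $\mathcal B$ outside a compact subset of $(0,\infty)$. Then $f$ is admissible for the trace if and only if $f\in\mathcal B$.*

The rescaling by $\log t$ in the proof is borrowed from the theory of convolution equations of Ehrenpreis and Hörmander [6], [13, Ch. 16].

*Proof.* Let $f$ be admissible. After subtracting an element of $\mathcal B$, we may assume that $f$ is supported in $[e^{-B},e^B]$. Then $\tilde f$ is entire and $|\tilde f(s)|\le Ce^{B|\sigma|}$. If $f$ is not smooth, there are $A$ and $|t_j|\to\infty$ with
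$$
|\tilde f(it_j)|\ge|t_j|^{-A}. \tag{5.1}
$$
Replacing $f$ by $\bar f$ if necessary, we take $t_j\to+\infty$. Put $\ell_j=\log t_j$. We derive a contradiction in three steps.

*Step 1: an approximate functional equation.* Choose $\rho$ as in Fact 2, with $\hat\rho\beta=0$ and $\hat\rho=1$ on $[-\tau_0,\tau_0]$, where $0<\tau_0<1$. The pairing $\langle W,\psi\rangle=\int\hat\psi\,d\nu$ satisfies
$$
|\langle W,\psi\rangle|\le C\|\psi^{(n+1)}\|_{L^1} \tag{5.2}
$$
whenever $\psi$ and its first $n+1$ derivatives are integrable. Therefore the function
$$
L(s):=\bigl\langle W,(1-\hat\rho)\,\tau_+^{s-1}\bigr\rangle
$$
is holomorphic for $\sigma<0$, and
$$
|L(s)|\le C|s|^{n+1}\tau_0^{\,\sigma}\qquad(\sigma\le-1). \tag{5.3}
$$

For $s\ne1,2,\dots$, consider the tempered distribution $h_s=\lambda_+^{-s}-\rho*\lambda_+^{-s}$. Split $\lambda_+^{-s}$ into a distribution supported near $0$ and a symbol, and apply (2.3) to the symbol. This shows that $h_s$ is a rapidly decreasing function on $[\lambda_0,\infty)$, locally uniformly in $s$. So $\int h_s\,d\nu$ is holomorphic for these $s$.

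For $\sigma>n$ this integral equals $\zeta(s)-\langle\lambda_+^{-s},w\rangle$, where $w=\rho*\nu$. Since $w$ has expansions in powers at $0$ and at $\infty$, the last pairing continues meromorphically and is bounded in strips.

For $\sigma\le-1$ we compute $h_s$ by Fourier inversion. Away from $\tau=0$, the transform of $\lambda_+^{-s}$ is $\Gamma(1-s)(i\tau)^{s-1}$. We obtain, on each line $\sigma\le-1$ and for $|t|\geq1$,
$$
\zeta(s)=\frac{\Gamma(1-s)}{2\pi}\Bigl(e^{-i\pi(s-1)/2}L(s)+e^{i\pi(s-1)/2}\,\overline{L(\bar s)}\Bigr)+O(1).
$$
As $t\to+\infty$, the coefficient of $L(s)$ has modulus comparable to $t^{1/2-\sigma}$, and the other coefficient is exponentially small. Both $\tilde f$ and $\tilde f\zeta$ are bounded in strips. Hence, on each such line,
$$
\tilde f(s)L(s)=O(t^{\sigma})\qquad\text{as }t\to+\infty. \tag{5.4}
$$

*Step 2: $L$ is small near $it_j$.* Define
$$
\omega_j(z)=\ell_j^{-1}\log|\tilde f(it_j+\ell_jz)|,\qquad \theta_j(z)=\ell_j^{-1}\log|L(it_j+\ell_jz)|.
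$$
These are subharmonic and locally uniformly bounded above, on $\mathbb C$ and on $\operatorname{Re}z<0$ respectively. By (5.1) we may assume that $\omega_j$ converges in $L^1_{\rm loc}(\mathbb C)$.

Fix $R$ and a compact subset $Q$ of the half-disc $\{|z|<R,\ \operatorname{Re}z<0\}$. For $N\ge1$, consider $(\tilde fL)(-N+it_j+\ell_jz)$. By (5.3) it is $O(t_j^{C_R})$ on the closed half-disc, with an exponent $C_R$ independent of $N$. By (5.4) it is $O(t_j^{-N})$ on the diameter.

On a neighbourhood of $Q$, the harmonic measure of the diameter is at least some $c_Q>0$. Since $N/\ell_j\to0$, the two-constants theorem gives
$$
\limsup_{j\to\infty}\ \sup_Q\,(\omega_j+\theta_j)\le C_R-c_QN .
$$
As $N$ is arbitrary, $\omega_j+\theta_j\to-\infty$ locally uniformly. So $\theta_j$ has no subsequence converging in $L^1_{\rm loc}$. By the compactness theorem,
$$
L(it_j+\ell_jz)=O(t_j^{-\infty})\quad\text{locally uniformly in }\operatorname{Re}z<0. \tag{5.5}
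$$

*Step 3: isolating the time $T$.* For a constant $K>0$ to be chosen, put
$$
\chi_j(\tau)=\exp\bigl(-K\ell_j\log^2(\tau/T)\bigr),\qquad I_j=\bigl\langle W,(1-\hat\rho)\chi_j\,\tau_+^{it_j-1}\bigr\rangle .
$$
Write $\chi_j$ as a Gaussian superposition of powers of $\tau$. With $z=-1+iy$,
$$
I_j=\Bigl(\frac{\ell_j}{4\pi K}\Bigr)^{1/2}\int_{\mathbb R}e^{\ell_jz^2/4K}\,T^{-\ell_jz}\,L(it_j+\ell_jz)\,dy,
$$
the interchange being justified by (5.2). The Gaussian factor has modulus $t_j^{(1-y^2)/4K}$, and (5.3) gives $|L|\le t_j^C(1+|y|)^{n+1}$ on this line. Given $N$, the range $|y|\ge Y$ therefore contributes $O(t_j^{-N})$ once $Y$ is large. On $|y|\le Y$ we use (5.5). Hence $I_j=O(t_j^{-\infty})$ for each $K$.

We now evaluate $I_j$ directly. There is $\varepsilon>0$ such that $|\log(\tau/T)|\ge\varepsilon$ wherever $\tau>0$ and $\beta(\tau)\ne1$. By (5.2), the contribution of $(1-\beta)W$ is $O(t_j^{\,n+1-K\varepsilon^2/2})$. Choose $K$ so that this is $O(t_j^{\mu-1})$.

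Take $\beta_1\in C_c^\infty(0,\infty)$ equal to $1$ near $\operatorname{supp}\beta$. The contribution of $\beta W$ is
$$
2\pi\bigl[q(-i\partial_\tau)\bigl(\beta_1\chi_j\tau^{it_j-1}\bigr)\bigr](T)=2\pi\,T^{it_j-1}q(t_j/T)+O\bigl(t_j^{\mu-1}\ell_j^{\,C}\bigr).
$$
This is the stationary phase formula for a pseudodifferential operator acting on an oscillatory function [19, Ch. VIII]. The phase $\log\tau$ has derivative $1/T$ at $T$, and each derivative of the amplitude is bounded by a power of $\ell_j$. Thus $|I_j|\ge c\,t_j^\mu$ for large $j$, a contradiction. ∎

**Corollary 5.3.** *Let $M$ be any closed manifold of dimension $n\ge2$. For an open dense set of smooth metrics, the conclusion of Theorem 5.2 holds for $P=\sqrt{-\Delta}$. If $M$ has a spin structure, the same is true for $P=|D|$.*

*Proof.* Suppose that the metric has exactly one shortest closed geodesic $\gamma$, up to orientation, and that $\gamma$ is nondegenerate. Let $T$ be its length. By the Duistermaat–Guillemin formula [4, Thm. 4.5], $W$ has near $T$ the form in Definition 5.1, with $\mu=0$. The two orientations contribute the same nonzero leading coefficient, of modulus
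$$
\frac T{2\pi}\,|\det(1-\mathcal P_\gamma)|^{-1/2},
$$
where $\mathcal P_\gamma$ is the linear Poincaré map. So $T$ is audible.

This property of the metric is open. Indeed, nondegenerate closed geodesics continue uniquely under perturbation. The unit-speed closed geodesics of bounded length of nearby metrics accumulate only on those of the given metric.

For density, start from a metric all of whose closed geodesics are nondegenerate; such metrics are dense [1]. Closed geodesics exist by the Lyusternik–Fet theorem, and finitely many of them, $\gamma_1,\dots,\gamma_m$, have least length. Multiply the metric by $1-\varepsilon\psi$, where $\psi\ge0$ vanishes near $\gamma_2,\dots,\gamma_m$ but not identically on $\gamma_1$. The length of the continuation of $\gamma_1$ has derivative $-\frac12\int_{\gamma_1}\psi<0$ at $\varepsilon=0$. For small $\varepsilon>0$ it is the only shortest closed geodesic.

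For $|D|$, each leading coefficient is multiplied by the trace of the spinor holonomy along $\gamma$ (see [4, Introduction] and [17]). For both orientations this trace is $\pm\prod2\cos(\vartheta_i/2)$, with the same sign, where the $\vartheta_i$ are the rotation angles of the Riemannian holonomy. It is nonzero when the normal holonomy $\mathcal R\in SO(n-1)$ satisfies $\det(1+\mathcal R)\ne0$. That condition is open.

To see that it is dense, use Fermi coordinates $(v,y)$ along a short arc through which $\gamma$ passes once. Add $2\psi\sum_i(Ay)_i\,dy_i\,dv$ to the metric, where $\psi$ is a bump function with $\int_\gamma\psi=1$ and $A$ is a small skew matrix. The curve $\gamma$ remains a geodesic, and $\mathcal R$ is multiplied by $e^{-A}$. These products fill a neighbourhood of $\mathcal R$. The analytic function $\det(1+\cdot)$ cannot vanish on an open subset of the connected group $SO(n-1)$. ∎

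## 6. The Chamseddine–Connes expansion

Let $H$ be a nonnegative generalized Laplacian, for instance $H=D^2$. Let $\phi$ be left continuous, bounded by $C(1+\lambda)^{-n/2-\varepsilon}$, and endowed with a Taylor expansion at $0$. Then $f(u)=\phi(u^2)$ is a cutoff. In any dimension, the coefficient $\phi_k$ of (1.1) is the value at $z=n/2-k$ of the holomorphic function $\tilde\phi(z)/\Gamma(z)$.

**Theorem 6.1.** *For such a function $\phi$, the following are equivalent:*

(a) *Condition (1.2) holds.*

(b) *The expansion (1.1) holds for every nonnegative generalized Laplacian on every closed $n$-manifold.*

(c) *It holds for the Dirac operator of the round $n$-sphere.*

(d) *It holds for the Laplacian of one flat $n$-torus.*

(e) *For one nonnegative generalized Laplacian $H$ on one closed $n$-manifold, the kernel of $\phi(H/\Lambda^2)$ has an expansion (2.1) at every pair of points.*

*Moreover, for each metric of Corollary 5.3, a compactly supported $\phi$ that is smooth near $0$ satisfies (1.1) if and only if it is smooth everywhere.*

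*Proof.* We first check that (1.2) is equivalent to $f\in\mathcal B$. At the origin this is Whitney's theorem on smooth even functions, since the Taylor series of $f$ is even. At infinity it follows from the chain rule, which has the form
$$
f^{(k)}(u)=\sum_{j\le k}c_{jk}\,u^{2j-k}\phi^{(j)}(u^2),\qquad
\phi^{(k)}(u^2)=\sum_{j\le k}c'_{jk}\,u^{j-2k}f^{(j)}(u).
$$
So (a) and (e) are equivalent by Theorem 4.3. Either of (c) and (d) implies (a), by Theorem 5.1. Clearly (b) implies (c) and (d).

Assume (a). By Theorem 4.3, $f$ is admissible for the trace, and only the coefficients remain to be identified. Apply Lemma 2.1 to the nonzero eigenvalues of $\sqrt H$, and write
$$
\tilde f(s)\zeta(s)=\frac{\tilde\phi(s/2)}{\Gamma(s/2)}\cdot\tfrac12\Gamma(s/2)\zeta(s).
$$
By the heat expansion, the second factor has simple poles with residues $a_k(H)$ at $s=n-2k$, together with an additional residue $-\dim\ker H$ at $s=0$. The first factor equals $\phi_k$ at $s=n-2k$ and $\phi(0)$ at $s=0$. The zero modes cancel the additional term, and (1.1) follows.

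The last assertion follows from Corollary 5.3 and the implication just proved. ∎

Two examples in dimension four show where the boundary lies. The function $(\sin\sqrt\lambda/\sqrt\lambda)^6$ belongs neither to $\mathcal S$ nor to $\mathcal K$, and (1.1) holds for it in every geometry. The function $(2+\sin\lambda)(1+\lambda)^{-3}$ is positive and analytic, with all derivatives $O(\lambda^{-3})$, and (1.1) fails for it on the sphere and on every flat torus.

The class of cutoffs is thus completely determined for the Green function of each individual operator, and for the spectral action taken over all geometries. For the trace of one fixed operator our converse is less complete. It covers all cutoffs on flat tori and round spheres, and the cutoffs of Theorem 5.2 for generic metrics. We have not proved it for every metric. For rapidly decreasing cutoffs, that remaining statement is equivalent to the lower bound on $\zeta$ in Theorem 2.4(b).

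## References

1. Anosov, D. V.: On generic properties of closed geodesics. Math. USSR Izv. **21**, 1–29 (1983)
2. Bär, C.: The Dirac operator on space forms of positive curvature. J. Math. Soc. Japan **48**, 69–83 (1996)
3. Chamseddine, A. H., Connes, A.: Universal formula for noncommutative geometry actions: Unification of gravity and the Standard Model. Phys. Rev. Lett. **77**, 4868–4871 (1996)
4. Duistermaat, J. J., Guillemin, V. W.: The spectrum of positive elliptic operators and periodic bicharacteristics. Invent. Math. **29**, 39–79 (1975)
5. Eckstein, M., Iochum, B.: Spectral Action in Noncommutative Geometry. Cham: Springer 2018; arXiv:1902.05306
6. Ehrenpreis, L.: Solution of some problems of division IV. Amer. J. Math. **82**, 522–588 (1960)
7. Estrada, R.: The Cesàro behaviour of distributions. Proc. R. Soc. Lond. A **454**, 2425–2443 (1998)
8. Estrada, R., Fulling, S. A.: Distributional asymptotic expansions of spectral functions and of the associated Green kernels. Electron. J. Differential Equations **1999**, No. 7; funct-an/9710003
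9. Estrada, R., Gracia-Bondía, J. M., Várilly, J. C.: On summability of distributions and spectral geometry. Commun. Math. Phys. **191**, 219–248 (1998); funct-an/9702001
10. Fischer, V.: Real trace expansions. arXiv:1810.01931
11. Hörmander, L.: On the Riesz means of spectral functions and eigenfunction expansions for elliptic differential operators. In: Some Recent Advances in the Basic Sciences, Vol. 2, pp. 155–202. New York: Yeshiva University 1969
12. Hörmander, L.: The spectral function of an elliptic operator. Acta Math. **121**, 193–218 (1968)
13. Hörmander, L.: The Analysis of Linear Partial Differential Operators I, II. Berlin: Springer 1983
14. Lapointe, H., Polterovich, I., Safarov, Y.: Average growth of the spectral function on a Riemannian manifold. Commun. Partial Differential Equations **34**, 581–615 (2009); arXiv:0803.4171
15. Neyt, L., Vindas, J.: Asymptotic boundedness and moment asymptotic expansion in ultradistribution spaces. arXiv:1906.06232
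16. Rahman, Q. I., Schmeisser, G.: Characterization of the speed of convergence of the trapezoidal rule. Numer. Math. **57**, 123–138 (1990)
17. Sandoval, M. R.: Wave-trace asymptotics for operators of Dirac type. Commun. Partial Differential Equations **24**, 1903–1944 (1999)
18. Seeley, R. T.: Complex powers of an elliptic operator. Proc. Sympos. Pure Math. **10**, 288–307 (1967)
19. Taylor, M. E.: Pseudodifferential Operators. Princeton: Princeton University Press 1981
20. Zworski, M.: Semiclassical Analysis. Providence: American Mathematical Society 2012
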